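# A short proof of the complete asymptotic expansion of the density of states of almost-periodic pseudo-differential operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morozov, Parnovski and Shterenberg proved that the integrated density of states of $(-\Delta)^w+B$ has a complete high-energy expansion for a wide class of almost-periodic pseudo-differential operators $B$ of order less than $2w$. We give a short proof that uses only the textbook symbol calculus and basic operator theory. It needs no resonance zones and no theory of propagation of singularities. The proof also gives more: the expansion holds pointwise, it is explicit and has no logarithms, and the genericity and analyticity assumptions can be dropped.

## 1. Introduction

### 1.1. The theorem of Morozov, Parnovski and Shterenberg

Let $w>0$ and $0\le\nu<2w$. In $L^2(\mathbb R^d)$ consider
$$H=H_0+B,\qquad H_0=(-\Delta)^w,$$
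where $B=b(x,D)$ is symmetric of order $\nu$ and $H$ is self-adjoint on the domain of $H_0$. We always write $\lambda=\rho^{2w}$. Let $e(\lambda;x,y)$ be the kernel of $\mathbf 1_{(-\infty,\lambda]}(H)$. The integrated density of states $\mathcal N(\lambda)$ is the mean of $e(\lambda;x,x)$ over $x$.

The setting of [MPS] is as follows. For $|\xi|\ge C_0$,
$$b(x,\xi)=\sum_{\iota\in J}|\xi|^\iota b_\iota(x,\xi/|\xi|),\qquad b_\iota(x,\eta)=\sum_{\theta\in\Theta}\hat b_\iota(\theta,\eta)e^{i\theta\cdot x}.\tag{1.1}$$
Here $J\subset(-\infty,\nu]$ has no finite accumulation point and $\Theta$ is countable. The $b_\iota$ are smooth and almost periodic in $x$. As usual, this includes their derivatives, which are therefore bounded. The paper [MPS] also assumes that $\hat b_\iota(\theta,\cdot)$ is analytic, and imposes three conditions. For $S\subset\mathbb R^d$, write $S_n=S+\dots+S$ ($n$ terms).

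**Condition A.** Any $d$ elements of the group generated by $\Theta$ generate a discrete group.

**Condition B.** For each $k\in\mathbb N$ there is $R_0\ge C_0$ with the following property. For $\rho>R_0$ there are a finite symmetric set $\tilde\Theta\subset\Theta\cap\{|\theta|\le\rho^{1/k}\}$ and a set $\tilde J\subset J$ with $\#\tilde J\le\rho^{1/k}$ such that
$$\sum_{(\theta,\iota)\notin\tilde\Theta\times\tilde J}\langle\theta\rangle^{\nu/2}R_0^{\iota-\nu}\sup_{|\eta|=1}|\hat b_\iota(\theta,\eta)|\le\rho^{-k}.$$

**Condition C.** For each $k$ and $n$, the sets $\tilde\Theta$ can be chosen so that, for large $\rho$:

- $\#\tilde\Theta_n\le\rho^{1/k}$;
- the nonzero elements of $\tilde\Theta_n$ have length at least $\rho^{-1/k}$;
- if two subspaces are spanned by elements of $\tilde\Theta_n$ and neither contains the other, the sine of the angle between them is at least $\rho^{-1/k}$.

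The main theorem of [MPS] says that, for every $K$, the function $\mathcal N(\rho^{2w})$ is, up to $O(\rho^{-K})$, a finite linear combination of the terms
$$\rho^{\,d+(2-2w)h+\iota_1+\dots+\iota_h-j}\ln^q\rho,\qquad h,j\in\mathbb N_0,\quad\iota_i\in J,\quad 0\le q\le d-1,\tag{1.2}$$
in which the exponent of $\rho$ is at least $-K$.

### 1.2. Previous proofs

For Schrödinger operators, Parnovski and Shterenberg proved the expansion in the two-dimensional periodic case [PS1], then in the almost-periodic case in all dimensions [PS2], and then pointwise [PS3].

The proof in [MPS] builds on [PS2]. It divides momentum space into a hierarchy of resonance zones and applies a gauge transform. It then evaluates the contribution of each zone by contour integration in special coordinates, and glues together expansions from different energy intervals. The gauge transform was put in abstract form and applied to systems in [LMPPS]. In dimension one, [GPS] treats Schrödinger operators without assuming almost periodicity.

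The simplest multidimensional argument I know of is Ivrii's [Iv]. He treats semiclassical operators with strongly convex energy surfaces, under versions of Conditions A–C and one further condition. He replaces the explicit integration by long-time propagation. He keeps the resonance zones and the gauge transform in each zone. He also uses propagation of singularities, microlocal short-time asymptotics and a Tauberian theorem, for which he relies on his monograph.

### 1.3. Results

Put
$$\mathcal E=\Big\{d-j+\sum_{i=1}^h(\iota_i-2w):\ h,j\in\mathbb N_0,\ \iota_i\in J\Big\}.$$
Only finitely many choices of $h,j,\iota_1,\dots,\iota_h$ give a value greater than $-K$.

**Theorem 1.** *In the setting of §1.1, assume Conditions B and C. Neither Condition A nor analyticity is required. There are almost-periodic functions $c_\gamma$ such that, for every $K$ and uniformly in $x$,*
$$e(\rho^{2w};x,x)=\sum_{\gamma\in\mathcal E,\ \gamma>-K}c_\gamma(x)\rho^\gamma+O(\rho^{-K}).$$

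Taking the mean in $x$ gives the full theorem of [MPS]. Indeed, $\rho^\gamma$ is the term (1.2) with $q=0$ and with $j+2h$ in place of $j$.

Theorem 1 also covers $-\Delta+V$ for every real trigonometric polynomial $V$. To my knowledge, the removal of Condition A is new. Remark 1.1 of [PS1] announces, without proof, a logarithmic term for a certain nonlocal perturbation. By Theorem 1, no such term occurs for symmetric perturbations in the class above.

We deduce Theorem 1 from an explicit formula. Let $W^s$ be the $L^2$-Sobolev space, with norm $\|\cdot\|_s$. Let $S^m$ be the class of symbols with $|\partial_x^\alpha\partial_\xi^\beta a|\le C_{\alpha\beta}\langle\xi\rangle^{m-|\beta|}$. Let $\Psi^m$ consist of the operators $a(x,D)+R$, where $a\in S^m$ and $R$ is *smoothing*, that is, bounded from $W^{-s}$ to $W^s$ for all $s$. We call $a$ a symbol of this operator. Note that $H_0\in\Psi^{2w}$.

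Set
$$\kappa=\min(1,2w-\nu),\qquad\varepsilon=\rho^{-\kappa/(10d+14)},\qquad\Omega=\{\rho/4<|\xi|<4\rho\}.$$

**Hypothesis F.** For every $N\in\mathbb N$ and all large $\rho$, there are a finite set $\Gamma=-\Gamma\ni0$ and an operator $\tilde B=\sum_{\theta\in\Gamma}e^{i\theta\cdot x}a_\theta(D)$ such that:

- **(F1)** $\#\Gamma\le1/\varepsilon$, and for $\theta\in\Gamma$ we have $|\theta|\le1/\varepsilon$ and $|\partial^\alpha a_\theta|\le C_{\alpha,N}\rho^{\nu-|\alpha|}$ on $\Omega$.
- **(F2)** $\|(B-\tilde B)\mathbf 1_\Omega(D)\|\le\rho^{-N}$.
- **(F3)** If $E$ is the span of a subset of $\Gamma_N$ and $\theta\in\Gamma_N\setminus E$, then $\operatorname{dist}(\theta,E)\ge\varepsilon$.

Define
$$M_0=1,\qquad M_{n+1}=HM_n-M_nH_0.$$
Let $m_n$ be a symbol of $M_n$, with $m_0=1$, and put
$$I_n(x,\lambda)=(2\pi)^{-d}\int_{|\xi|^{2w}\le\lambda}m_n(x,\xi)\,d\xi.$$

**Theorem 2.** *Let $B\in\Psi^\nu$ be symmetric and satisfy Hypothesis F. For every $n_0\ge1$, uniformly in $x$,*
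$$e(\lambda;x,x)=\sum_{n<n_0}\frac{(-1)^n}{n!}\,\partial_\lambda^nI_n(x,\lambda)+O(\rho^{d-n_0\kappa}).$$

### 1.4. What is simpler, and where the ideas come from

As in [Iv], we show that a wave leaving a point does not return for a very long time. Three things make the proof short.

1. **One direction replaces the resonance zones.** Near any momentum there is a point $p$ such that each frequency is either exactly orthogonal to $p$ or far from orthogonal. Averaging in the single direction $p$ gives one almost conserved quantity. Together with the energy, this quantity confines the momentum, because spheres are curved. This is the mechanism of Lochak's proof of Nekhoroshev's theorem [Lo]; see [BL] for the smooth case. All that remains of the zones and the gauge transform is Lemmas 4 and 5, where the averaging is formal and the divisors are constants.

2. **One elementary estimate replaces propagation of singularities.** It uses a truncated complex deformation, in the spirit of Jensen, Mourre and Perry [JMP].

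3. **Taylor's formula produces the whole expansion.** The operators $M_n$ are familiar from resolvent and heat expansions [AK, HP]. Here they also dispose of the momenta away from the energy shell. No Tauberian theorem or gluing of intervals is needed.

Section 2 reduces Theorem 2 to a long-time estimate, Section 3 proves that estimate, and Section 4 deduces Theorem 1.

Throughout, $\rho$ is large. Constants, and the meaning of "large", may depend on $H$ and on fixed orders such as $N$ and $K$. Translating $B$ changes none of our constants, so in Sections 2 and 3 we take $x=0$.

## 2. Reduction to a long-time estimate

We use the following standard facts [Hö, §18.1]:

- Operators in $\Psi^m$ map $W^{s+m}$ boundedly to $W^s$.
- We have $\Psi^m\Psi^{m'}\subset\Psi^{m+m'}$, and the symbol of a product is asymptotic to $\sum_\alpha\partial_\xi^\alpha a\,D_x^\alpha a'/\alpha!$. In particular, commutators lie in $\Psi^{m+m'-1}$.
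- A series of symbols whose orders tend to $-\infty$ has an asymptotic sum.

For $j\in\mathbb N$, the operator $H^j-H_0^j$ is symmetric of order less than $2wj$. By the Kato–Rellich theorem, $H^j$ is self-adjoint and bounded below, with domain $W^{2wj}$. Interpolation and duality give
$$\|\langle H\rangle^{s/2w}g\|\asymp\|g\|_s\qquad(s\in\mathbb R).\tag{2.1}$$

Put $P=H/\lambda$ and $P_0=H_0/\lambda$. By (2.1), if $|f|\le1$ then $f(P)$ has norm $O(1)$ on each $W^s$. If $f$ is also supported in a fixed compact set, then $f(P):W^{-s}\to W^d$ has norm $O(\rho^{s+d})$ for $s\ge0$.

The Dirac mass $\delta$ lies in $W^{-d}$. So the kernel of such an $f(P)$ at $(0,0)$ is $(f(P)\delta)(0)=\langle f(P)\delta,\delta\rangle$. This number is nonnegative when $f\ge0$.

**Taylor's formula.** Put $\mu=2w-\kappa=\max(2w-1,\nu)\ge0$. Since $M_{n+1}=[H_0,M_n]+BM_n$, we have $M_n\in\Psi^{n\mu}$. The $n$th derivative of $e^{-itP}e^{itP_0}$ is $(-i/\lambda)^ne^{-itP}M_ne^{itP_0}$. Hence, for all $N$ and $s$,
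$$e^{-itP}=\sum_{n<N}\frac{(-it)^n}{n!\,\lambda^n}M_ne^{-itP_0}+O(|t|^N\lambda^{-N})\quad\text{as operators }W^{s+N\mu}\to W^s.\tag{2.2}$$
For $f\in C_c^\infty(\mathbb R)$, write $f(E)=\int\check f(t)e^{-itE}dt$. If $f$ does not depend on $\rho$, integration gives, in the same norm,
$$f(P)=\sum_{n<N}\frac1{n!\,\lambda^n}M_nf^{(n)}(P_0)+O(\lambda^{-N}).\tag{2.3}$$

Fix $\psi\in C_c^\infty(\{1/2<|\xi|<2\})$ with $\psi=1$ for $3/4\le|\xi|\le5/4$. Put
$$u=\psi(D/\rho)\delta,\qquad F(t)=(e^{-itP}u)(0).$$
Then $\|u\|_s\le C\rho^{s+d/2}$ for every real $s$.

**Proposition 3.** *For every $K$, we have $|F(t)|\le C_K\rho^{-K}|t|$ whenever $|t|\ge\rho^{\kappa/2}$.*

*Proof of Theorem 2, assuming Proposition 3.*

**Step 1: smoothing.** Fix $K\ge1$ and put $\ell=\rho^{-K}$. Consider smooth functions $f:\mathbb R\to[0,1]$ that are supported in $[-2,1+\ell]$, equal $1$ on $[-1,1-\ell]$, are nonincreasing on $[0,\infty)$, and satisfy $\|f\|_{C^3}\le C\ell^{-3}$.

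For large $\rho$ we have $P\ge-1$, so $\mathbf 1_{(-\infty,1]}(P)$ lies between two such operators $f(P)$. It therefore suffices to expand $(f(P)\delta)(0)$.

**Step 2: momenta away from the shell.** Write $\delta=u_-+u+u_+$, where $\hat u_-$ is supported in $|\xi|\le3\rho/4$ and $\hat u_+$ in $|\xi|\ge5\rho/4$. Choose $f_0,f_1\in C_c^\infty(\mathbb R)$, independent of $\rho$, such that:

- $f_0=1$ near $[0,(3/4)^{2w}]$ and $\operatorname{supp}f_0\subset(-1,1)$;
- $f_1=1$ near $[-2,1]$ and $\operatorname{supp}f_1\subset(-\infty,(5/4)^{2w})$.

The sum in (2.3) for $f_0$ sends $u_-$ to $u_-$, and the sum for $f_1$ sends $u_+$ to $0$. Thus
$$\|(1-f_0(P))u_-\|_d\le C\rho^{2d-N\kappa},\qquad\|f_1(P)u_+\|_{-d-N\mu}\le C\lambda^{-N}.$$
For large $\rho$ we have $1-f=(1-f)(1-f_0)$ and $f=ff_1$. So $(1-f(P))u_-$ and $f(P)u_+$ are both $O(\rho^{2d-N\kappa})$ in $W^d$. Therefore
$$(f(P)\delta)(0)=u_-(0)+\int\check f(t)F(t)\,dt+O(\rho^{2d-N\kappa}).\tag{2.4}$$

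**Step 3: the shell.** Let
$$F_N(t)=(2\pi)^{-d}\sum_{n<N}\frac{(-it)^n}{n!\,\lambda^n}\int m_n(0,\xi)\,e^{-it|\xi/\rho|^{2w}}\psi(\xi/\rho)\,d\xi.$$
We claim that
$$|F(t)-F_N(t)|\le C\rho^{2d-N\kappa/2}(1+|t|)\qquad\text{for all }t.$$
For $|t|\le\rho^{\kappa/2}$, apply (2.2) with $s=d$ to $u$. The smoothing parts of the $M_n$ contribute $O(\rho^{-\infty})$. For $|t|\ge\rho^{\kappa/2}$, Proposition 3 bounds $F$. Also $F_N=O(\rho^d|t|^{-N})$ by integration by parts, since $|\xi|^{2w}$ has no critical point on $\operatorname{supp}\psi$. This proves the claim.

We have $\int(1+|t|)|\check f|\,dt\le C\ell^{-3}$, so we may replace $F$ by $F_N$ in (2.4). In the terms with $n\ge1$, the cutoff equals $1$ wherever $f^{(n)}(|\xi/\rho|^{2w})\ne0$. In the term $n=0$, adding $u_-(0)$ removes the cutoff. Writing $I_n(E)=I_n(0,E)$, we get
$$(f(P)\delta)(0)=\sum_{n<N}\frac1{n!}\int_0^\infty\partial_E^n\big[f(E/\lambda)\big]\,I_n'(E)\,dE+O(\rho^{3K+2d-N\kappa/2}).\tag{2.5}$$

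**Step 4: removing the smoothing.** In polar coordinates,
$$\partial_\lambda I_n(x,\lambda)=\frac{\rho^{d-2w}}{2w(2\pi)^d}\int_{|\eta|=1}m_n(x,\rho\eta)\,d\eta.\tag{2.6}$$
Hence $I_n^{(j)}(\lambda)=O(\lambda^{n-j}\rho^{d-n\kappa})$ for $j\ge1$. On $[0,\infty)$, the measure $-f'(s)\,ds$ is a probability measure supported in $[1-\ell,1+\ell]$. After integration by parts, the $n$th term of (2.5) is therefore
$$\frac{(-1)^n}{n!}\int_0^\infty I_n^{(n)}(\lambda s)\,(-f'(s))\,ds=\frac{(-1)^n}{n!}I_n^{(n)}(\lambda)+O(\rho^{d-K}).$$
Take $K=n_0$, and then take $N$ large. The terms with $n\ge n_0$ are $O(\rho^{d-n_0\kappa})$, and the theorem follows. ∎

## 3. Proof of Proposition 3

Fix $N$, and take $\Gamma$ and $\tilde B$ from Hypothesis F.

### 3.1. Choosing a centre

**Lemma 4.** *For each $\xi_0\in\mathbb R^d$ there are $p\in\mathbb R^d$ and $r\in[\varepsilon^{5d+5},\varepsilon^5]$ such that $|p-\xi_0|\le\varepsilon r$ and, for every $\theta\in\Gamma_N$,*
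$$p\cdot\theta=0\quad\text{or}\quad|p\cdot\theta|\ge r/\varepsilon^2.\tag{3.1}$$

*Proof.* Put $r_j=\varepsilon^{5(d+1-j)}$ and $E_0=\{0\}$. Suppose $E_j$ is a $j$-dimensional span of elements of $\Gamma_N$, and the projection $p_j$ of $\xi_0$ onto $E_j^\perp$ satisfies $|p_j-\xi_0|\le\varepsilon r_j$. If $(p_j,r_j)$ satisfies (3.1), stop.

Otherwise $0<|p_j\cdot\theta|<r_j/\varepsilon^2$ for some $\theta\in\Gamma_N$. Then $\theta\notin E_j$. Put $E_{j+1}=E_j+\mathbb R\theta$. By (F3),
$$|p_{j+1}-p_j|=\frac{|p_j\cdot\theta|}{\operatorname{dist}(\theta,E_j)}\le\frac{r_j}{\varepsilon^3}=\varepsilon^2r_{j+1}.$$
So $|p_{j+1}-\xi_0|\le\varepsilon r_{j+1}$. The dimension increases at each step, so the process stops at some $j\le d$. ∎

Put $\sigma=\varepsilon^{5d+6}$, so that $\rho^{\kappa/2}=1/(\varepsilon\sigma)$. Split $\psi$ into $O(\sigma^{-d})$ smooth pieces $\psi_j$, with supports of diameter at most $\sigma$ and with $|\partial^\alpha\psi_j|\le C_\alpha\sigma^{-|\alpha|}$. Correspondingly, $F$ is the sum of the functions
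$$F^j(t)=\big(e^{-itP}\psi_j(D/\rho)\delta\big)(0).$$

Fix one piece. All estimates below are uniform in $j$. Apply Lemma 4 to a point $\xi_0\in\operatorname{supp}\psi_j$. Then $1/3\le|p|\le3$ and $\sigma\le\varepsilon r$. Choose orthonormal coordinates in which $p=(|p|,0,\dots,0)$.

### 3.2. A model operator

We now work on the Fourier side, in the variable $\zeta$ defined by
$$\xi=\rho(p+r\zeta).$$
We keep the names $P,B,\tilde B$ for the transformed operators. Norms and supports now refer to $\zeta$. The initial state is $\phi(\zeta)=\psi_j(p+r\zeta)$, and
$$\operatorname{supp}\phi\subset\{|\zeta|\le2\varepsilon\},\qquad\|\phi\|_n\le C_n(r/\sigma)^n\quad(n\in\mathbb N_0).\tag{3.2}$$

Put $c=2w|p|^{2w-1}\asymp1$, and define $q_0$ by
$$|p+r\zeta|^{2w}=|p|^{2w}+cr\big(\zeta_1+rq_0(\zeta)\big).$$
On $|\zeta|\le4$, each derivative of $q_0$ is $O(1)$, and
$$q_0(0)=0,\qquad q_0(\zeta)=\frac{|\zeta|^2+(2w-2)\zeta_1^2}{2|p|}+O(r).\tag{3.3}$$
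With $\beta=1/(cr^2\lambda)$ we have
$$P=|p|^{2w}+crL,\qquad L=\zeta_1+r(q_0+\beta B).$$
By Fourier inversion,
$$|F^j(t)|=\Big(\frac{\rho r}{2\pi}\Big)^d\,\Big|\int e^{-i\tau L}\phi\,d\zeta\Big|,\qquad\tau=crt.\tag{3.4}$$

Multiplication by $e^{i\theta\cdot x}$ has become the shift $T_\theta g(\zeta)=g(\zeta-\theta/(\rho r))$. Put $\hbar=1/(\varepsilon r\rho)$. Since $\rho^{-\kappa}=(\varepsilon\sigma)^2\le\varepsilon^4r^2$, we have
$$\hbar\le\varepsilon,\qquad\beta\rho^\nu\le C\varepsilon^4.\tag{3.5}$$

Let $\mathcal A_n$ be the class of $\rho$-dependent operators
$$X=\sum_{\theta\in\Gamma_n}T_\theta\,x_\theta(\zeta)\qquad\text{with}\qquad\sum_\theta\|x_\theta\|_{C^k(\mathbb R^d)}=O(1)\ \text{ for every }k.$$
We write $X\in\varepsilon\mathcal A_n$ if $X/\varepsilon\in\mathcal A_n$. An operator in $\mathcal A_n$ has norm $O(1)$ and moves supports by at most $n\hbar$. Its adjoint also lies in $\mathcal A_n$.

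With $y=\theta/(\rho r)$ and $y'=\theta'/(\rho r)$,
$$[T_\theta a,T_{\theta'}a']=T_{\theta+\theta'}\Big(\big(a(\cdot+y')-a\big)a'-\big(a'(\cdot+y)-a'\big)a\Big).$$
By the mean value theorem, the bracket $\{X,Y\}:=\hbar^{-1}[X,Y]$ therefore satisfies
$$\{\mathcal A_n,\mathcal A_m\}\subset\mathcal A_{n+m}.\tag{3.6}$$

Fix $\chi\in C_c^\infty(\{|\zeta|<4\})$ with $0\le\chi\le1$ and $\chi=1$ for $|\zeta|\le3$. Its support corresponds to a subset of $\Omega$. Writing $\operatorname{Re}X=(X+X^*)/2$, define
$$q=\chi q_0+1-\chi,\qquad V=\beta\operatorname{Re}(\chi\tilde B\chi),\qquad A=q+V.$$
By (F1) and (3.5), we have $V\in\varepsilon\mathcal A_1$ and $A\in\mathcal A_1$. Our model for $L$, and its evolution, are
$$Q=\zeta_1+rA,\qquad v(\tau)=e^{-i\tau Q}\phi.$$
The operator $Q$ is self-adjoint, being a bounded symmetric perturbation of $\zeta_1$.

### 3.3. An almost conserved quantity

**Lemma 5.** *There is an operator $G$ with $G-q\in\varepsilon\mathcal A_N$ and $\|[Q,G]\|\le C\varepsilon^N$.*

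*Proof.* Put $\Lambda=\varepsilon\zeta_1/r$, so that $Q=(r/\varepsilon)(\Lambda+\varepsilon A)$. Then
$$\{\Lambda,T_\theta a\}=(\varepsilon^2\theta_1/r)\,T_\theta a.$$
For $\theta\in\Gamma_N$, (3.1) shows that the factor $\varepsilon^2\theta_1/r$ is either zero or at least $1/3$ in modulus.

For $X\in\mathcal A_n$ with $n\le N$, let $\bar X$ be the sum of the terms of $X$ with $\theta_1=0$. It commutes with $\Lambda$. Dividing each of the other terms by its factor gives $S\in\mathcal A_n$ with
$$\{S,\Lambda\}=\bar X-X.\tag{3.7}$$

Work with polynomials in a formal variable $z$, modulo $z^{N+1}$, and let
$$\mathfrak g=z\mathcal A_1+\dots+z^N\mathcal A_N.$$
The mutually inverse maps $\exp(\pm z^n\{S,\cdot\})$ are finite sums and preserve brackets. By (3.6) and (3.7), they preserve both $\mathfrak g$ and $\Lambda+\mathfrak g$. If $X$ is the coefficient of $z^n$ in an element of $\Lambda+\mathfrak g$, then $\exp(z^n\{S,\cdot\})$ replaces this coefficient by $\bar X$ and leaves the lower coefficients unchanged.

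Starting from $\Lambda+zA$, do this for $n=1,\dots,N$ in turn. The composite map $\Phi$ satisfies
$$\Phi(\Lambda+zA)=\Lambda+Z,\qquad Z=z\bar A+\dots\in\mathfrak g,\qquad\{\Lambda,Z\}=0.$$
Since $Z$ commutes with $\Lambda+Z$, the element $\Phi^{-1}Z=\sum_{n=1}^Nz^nG_n\in\mathfrak g$ commutes with $\Lambda+zA$ modulo $z^{N+1}$. Its first coefficient is $G_1=\bar A=q+\bar V$. We thus have an exact identity of polynomials:
$$\Big[\Lambda+zA,\ \sum_{n=1}^Nz^nG_n\Big]=z^{N+1}[A,G_N].$$
Set $z=\varepsilon$ and $G=\sum_n\varepsilon^{n-1}G_n$. Then $G-q\in\varepsilon\mathcal A_N$ and $[Q,G]=r\varepsilon^{N-1}[A,G_N]$. Since $r\le\varepsilon$, the lemma follows. ∎

### 3.4. The momentum stays confined

**Lemma 6.** *For all $\tau$, we have $\|\mathbf 1_{\{|\zeta|\ge1\}}v(\tau)\|\le C(1+|\tau|)\varepsilon^N$.*

*Proof.* Suppose $1\le|\zeta|\le4$ and $|\zeta_1|<1/10$. Then (3.3) gives $q_0\ge0.98/6-Cr>1/10$. The function $q$ is a convex combination of $q_0$ and $1$, and it equals $1$ for $|\zeta|\ge4$. Hence
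$$\{|\zeta|\ge1\}\subset\{|\zeta_1|\ge1/10\}\cup\{|q|\ge1/10\}.\tag{3.8}$$

Let $(X,a)$ be either $(Q,\zeta_1)$ or $(G,q)$. In both cases:

- $a(0)=0$, and $a$ has Lipschitz constant $O(1)$;
- $X-a$ has norm $O(\varepsilon)$ and moves supports by $O(\varepsilon)$;
- $\|[Q,X^k]\|\le C\varepsilon^N$ for $0\le k\le N$.

For $k\le N$, the function $X^k\phi$ is supported in $|\zeta|\le C\varepsilon$, where $|a|\le C\varepsilon$. By induction, $\|X^k\phi\|\le C\varepsilon^k$. Duhamel's formula then gives
$$\|X^kv(\tau)\|\le C(\varepsilon^k+|\tau|\varepsilon^N).\tag{3.9}$$

Let $\Pi_s$ be multiplication by the indicator of $\{|a|\ge s\}$. For every $g$ in the domain of $X$,
$$s\|\Pi_sg\|\le\|\Pi_sag\|\le\|\Pi_sXg\|+C\varepsilon\|\Pi_{s-C\varepsilon}g\|.$$
Start with $s=1/10$ and $g=v(\tau)$, and iterate $N$ times, each time applying the inequality to every term on the right. All thresholds stay above $1/20$. By (3.9),
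$$\|\Pi_{1/10}v(\tau)\|\le C\sum_{k=0}^N\varepsilon^{N-k}\|X^kv(\tau)\|\le C(1+|\tau|)\varepsilon^N.$$
Now use (3.8). ∎

### 3.5. The model wave escapes

Fix $\omega\in C_c^\infty(\{|\zeta|<2\})$ with $0\le\omega\le1$ and $\omega=1$ for $|\zeta|\le3/2$.

**Lemma 7.** *For $|\tau|\ge1$, we have $\big|\int\omega\,v(\tau)\,d\zeta\big|\le C|\tau|^{-N}\|\phi\|_{N+1}$.*

*Proof.* Let $\tau\ge1$ and $0\le s\le1$. For $\tau\le-1$, use $-1\le s\le0$ instead. We imitate the shift $\zeta_1\mapsto\zeta_1-is$.

For $X\in\{\phi,\omega,A\}$, put
$$X_s=\sum_{k=0}^N\frac{(-is)^k}{k!}\,\partial_{\zeta_1}^kX,$$
where $A$ is differentiated coefficient by coefficient. With $\bar\partial=\partial_s+i\partial_{\zeta_1}$, the sum telescopes:
$$\bar\partial X_s=\frac{i(-is)^N}{N!}\,\partial_{\zeta_1}^{N+1}X.$$

Put $Q_s=\zeta_1-is+rA_s$. Then $\|Q_s-(Q-is)\|\le Crs\le s/2$. Since $Q$ is self-adjoint,
$$\|e^{-i\tau'Q_s}\|\le e^{-s\tau'/2}\qquad(\tau'\ge0).$$

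Let $v_s(\tau)=e^{-i\tau Q_s}\phi_s$. We may differentiate it in $s$ and $\zeta_1$, because its Dyson series in $rA_s$ converges in $W^1$. As $\bar\partial(\zeta_1-is)=0$, Duhamel's formula gives
$$\bar\partial v_s(\tau)=e^{-i\tau Q_s}\bar\partial\phi_s-ir\int_0^\tau e^{-i(\tau-\tau')Q_s}(\bar\partial A_s)\,v_s(\tau')\,d\tau'.$$
Hence $\|\bar\partial v_s(\tau)\|\le C\tau s^Ne^{-s\tau/2}\|\phi\|_{N+1}$.

Put $U(s)=\int\omega_sv_s(\tau)\,d\zeta$. A $\zeta_1$-derivative integrates to zero, so $U'(s)=\int\bar\partial(\omega_sv_s(\tau))\,d\zeta$. Therefore
$$|U(0)|\le|U(1)|+\int_0^1|U'(s)|\,ds\le C\Big(e^{-\tau/2}+\tau\int_0^1s^Ne^{-s\tau/2}ds\Big)\|\phi\|_{N+1}.$$
The expression in parentheses is $O(\tau^{-N})$. ∎

### 3.6. Return to the true operator

Let $g(\tau)=e^{-i\tau L}\phi-\omega v(\tau)$. Then $g(0)=0$ and
$$(i\partial_\tau-L)g=(L-Q)\omega v+[Q,\omega]v.$$

The operator $[Q,\omega]=r[V,\omega]$ has norm $O(1)$ and annihilates functions supported in $|\zeta|\le1$. By Lemma 6, the second term is $O((1+|\tau|)\varepsilon^N)$.

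For the first term, put $R=(B-\tilde B)\chi$. By (F2), $\|R\|\le\rho^{-N}\le\varepsilon^N$. We have $q=q_0$ on $\operatorname{supp}\omega$, the operator $\chi B\chi$ is symmetric, and $(1-\chi)\tilde B\omega=0$. Thus
$$(L-Q)\omega=r\beta\big((1-\chi)R+\operatorname{Re}(\chi R)\big)\omega,$$
which has norm $O(\varepsilon^N)$ by (3.5). Duhamel's formula now gives
$$\|g(\tau)\|\le C(1+|\tau|)^2\varepsilon^N.$$

We also need an $L^1$ bound. By (2.1),
$$\|\langle\xi\rangle^{2d}e^{-i\tau L}\phi\|\le C\|\langle\xi\rangle^{2d}\phi\|\le C\rho^{2d}.$$
Since $\langle\zeta\rangle\le C\rho\langle\xi\rangle$, it follows that $\|\langle\zeta\rangle^{2d}g\|\le C\rho^{4d}$. By Cauchy–Schwarz,
$$\|g\|_{L^1}\le C\|\langle\zeta\rangle^dg\|\le C\|\langle\zeta\rangle^{2d}g\|^{1/2}\|g\|^{1/2}\le C\rho^{2d}(1+|\tau|)\varepsilon^{N/2}.\tag{3.10}$$

Finally, let $|t|\ge\rho^{\kappa/2}=1/(\varepsilon\sigma)$. Then $|t|\ge|\tau|\ge cr/(\varepsilon\sigma)\ge1$. Lemma 7 and (3.2) give
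$$\Big|\int\omega\,v(\tau)\,d\zeta\Big|\le C\Big(\frac{\varepsilon\sigma}{r}\Big)^N\Big(\frac r\sigma\Big)^{N+1}\le C\rho\,\varepsilon^N.$$
Combine this with (3.4) and (3.10), and sum over the $O(\rho^d)$ pieces. The result is
$$|F(t)|\le C\rho^{4d}\varepsilon^{N/2}|t|.$$
Here $N$ is arbitrary and $\varepsilon$ is a fixed negative power of $\rho$. This proves Proposition 3, and hence Theorem 2. ∎

## 4. Proof of Theorem 1

**The operator class.** Let $b^\sharp\in S^\nu$ be an asymptotic sum of the homogeneous terms in (1.1). We need $B-b^\sharp(x,D)$ to be smoothing. This is the usual meaning of "classical type", but it also follows from Condition B, as we now check.

Fix $s\ge0$ and $k$ with $k^2>s$, and let $\Pi=\mathbf 1_{\{|\xi|\le R_0\}}(D)$. In Condition B, the terms with $|\theta|>T$ have sum $O(T^{-k^2})$. Hence
$$\sum_{\theta,\iota}\langle\theta\rangle^sR_0^\iota\sup_\eta|\hat b_\iota(\theta,\eta)|<\infty.\tag{4.1}$$
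Multiplication by $e^{i\theta\cdot x}$ has norm $O(\langle\theta\rangle^s)$ on $W^s$. So the terms of $B(1-\Pi)$ with $\iota\le-2s$ sum to a bounded operator $W^{-s}\to W^s$. It follows that $(B-b^\sharp(x,D))(1-\Pi)$ is bounded between these spaces.

As $\Pi$ is smoothing, the same holds for $\Pi B(1-\Pi)$, and by symmetry for $(1-\Pi)B\Pi$. The operator $\Pi B\Pi$ is symmetric and everywhere defined, hence bounded, hence smoothing. The operator $b^\sharp(x,D)\Pi$ is smoothing too. Since $s$ is arbitrary, $B-b^\sharp(x,D)$ is smoothing. In particular, $B\in\Psi^\nu$.

**Hypothesis F.** Given $N$, apply Conditions B and C with $n=2N$ and
$$k>\max\big(N+\nu,\ 2(10d+14)/\kappa\big).$$
Put
$$\Gamma=\tilde\Theta\cup\{0\},\qquad a_\theta(\xi)=\sum_{\iota>-N-1}|\xi|^\iota\hat b_\iota(\theta,\xi/|\xi|)\quad(\xi\in\Omega),$$
and let $a_\theta=0$ outside $\Omega$.

- The bounds on $\#\Gamma$ and $|\theta|$ in (F1) follow from the choice of $k$. The derivative bounds hold because Fourier coefficients are bounded by the supremum of the function.
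- On $\Omega$, the omitted terms with $\theta\notin\Gamma$ have total norm $O(\rho^{\nu-k})$ by Condition B. Those with $\iota\le-N-1$ have total norm $O(\rho^{-N-1})$ by (4.1). This gives (F2).
- Since $\tilde\Theta$ is symmetric, $2\theta\in\tilde\Theta_{2N}$ for every nonzero $\theta\in\Gamma_N$. For $E$ and $\theta$ as in (F3), the length and angle bounds in Condition C give $\operatorname{dist}(\theta,E)\ge\frac12\rho^{-2/k}\ge\varepsilon$.

So Theorem 2 applies.

**The exponents.** The composition formula gives
$$m_{n+1}\sim\sum_{\alpha\ne0}\frac1{\alpha!}\,\partial_\xi^\alpha|\xi|^{2w}\,D_x^\alpha m_n+\sum_\alpha\frac1{\alpha!}\,\partial_\xi^\alpha b^\sharp\,D_x^\alpha m_n.$$
By induction, $m_n$ is an asymptotic sum of terms that are almost periodic in $x$ and homogeneous in $\xi$, of degrees $2wn+\gamma-d$ with $\gamma\in\mathcal E$.

Let $n\ge1$. By (2.6), such a term contributes an almost-periodic multiple of $\lambda^{n-1+\gamma/2w}$ to $\partial_\lambda I_n$. It therefore contributes an almost-periodic multiple of $\rho^\gamma$ to $\partial_\lambda^nI_n$. In the same way, a remainder in $S^{2wn-K-d}$ contributes $O(\rho^{-K})$. Finally, $I_0$ is a constant multiple of $\rho^d$. Theorem 2 with $n_0\kappa\ge d+K$ now gives Theorem 1. ∎

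**Example.** For $H=-\Delta+V(x)$,
$$m_1=V,\qquad m_2=2\xi\cdot DV-\Delta V+V^2,\qquad m_3=4(\xi\cdot D)^2V+O(\langle\xi\rangle).$$
Theorem 2 gives
$$e(\lambda;x,x)=I_0(\lambda)\Big(1-\frac d2\,V\lambda^{-1}+\frac{d(d-2)}{24}\,(3V^2-\Delta V)\,\lambda^{-2}+\dots\Big),$$
in agreement with the coefficients in [PS3].
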